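\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\mathrm O_{\mathrm p}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Bahadur remainders for nonparametric L-1 regression\\ with dependent data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
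We find the optimal order of the remainder in the uniform Bahadur representation of the kernel median estimate, in a location-scale model with dependent errors from one or many subjects. For $N$ observations, bandwidth $b$ and geometrically decaying dependence, Zhao, Wei and Lin (2014) obtained the stochastic remainder $(\log N)^{9/4}(Nb)^{-3/4}$ when $Nb/(\log N)^3\to\infty$. We reduce it to $\{\log N/(Nb)\}^{3/4}\{\log(Nb/\log N)\}^{1/2}$, assuming only $Nb/\log N\to\infty$, and construct a process for which the resulting bound is attained at every such bandwidth. The classical Bahadur--Kiefer rate therefore fails in this class. It holds when the bivariate error densities are bounded. We also prove matching upper and lower bounds for slower decay, including every summable polynomial rate. The main tool is an exponential inequality for coupling errors, obtained from a covering argument.
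\end{abstract}

\section{Introduction}\label{sec:intro}

Inference for a kernel median smoother usually starts from a Bahadur representation, which replaces the estimate by a weighted sum of signs. The size of the remainder decides for which bandwidths, and for which purposes, the replacement is harmless. We study this remainder in the location-scale model
\begin{equation}\label{eq:model}
Y_{i,j}=\mu(x_{i,j})+s(x_{i,j})e_{i,j},\qquad 1\le j\le m_i,\quad 1\le i\le n.
\end{equation}
The design points $x_{i,j}$ are nonrandom, the subjects $i$ are independent, and the errors of each subject form a stationary, possibly noncausal, function of i.i.d.\ innovations. Write $N=m_1+\cdots+m_n$ and $L=\log N$, and let $b=b_n$ be the bandwidth.

Zhao, Wei and Lin \cite[Theorem 4.1]{ZWL} treated \eqref{eq:model} under geometric moment contraction, with smoothness imposed only on the marginal error density. For $Nb/L^3\to\infty$ they proved a uniform representation with remainder
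\begin{equation}\label{eq:old}
b^4+\frac{b^{1/2}L^{3/2}}{N^{1/2}}+\frac{L^{9/4}}{(Nb)^{3/4}}.
\end{equation}
Their method goes back to Wu \cite[Theorem 4]{Wu05a}, who obtained $N^{-3/4}L^{3/2}$ for ordinary sample quantiles under the causal form of the same condition. The work of Bahadur \cite{Bah} and Kiefer \cite{Kie} on independent data suggests that the last term of \eqref{eq:old} should be $\{L/(Nb)\}^{3/4}$. Rates of this classical type are known under other assumptions. Kong, Linton and Xia \cite{KLX} obtain one for strongly mixing data with a random design whose bivariate densities are bounded. Wu \cite{Wu05a} and Kulik \cite{Kul} obtain them for sample quantiles of linear processes with smooth innovations. For locally stationary series, Zhou and Wu \cite{ZW} assume smooth conditional distributions and lose further factors. More recently, Luo and Zhou \cite{LZ} obtained the remainder $(K/N)^{3/4}L^3$ for sieve quantile regression with $K$ basis functions, and Zhai, Cheng and Wu \cite{ZCW} obtained $\mathrm o_{\mathrm p}(N^{-1/2})$ for a sample quantile under summable dependence. To our knowledge, neither the classical rate nor any obstruction to it was known under the assumptions of \cite{ZWL}.

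We settle this question. Under those assumptions, and whenever $b\to0$ and $Nb/L\to\infty$, the remainder \eqref{eq:old} can be replaced by
\begin{equation}\label{eq:new}
b^4+\Big\{\frac{L}{Nb}\,\bar\delta\log\frac1{\bar\delta}\Big\}^{1/2},\qquad \bar\delta=b^2+\Big(\frac{L}{Nb}\Big)^{1/2}.
\end{equation}
Moreover, there is one model with normal marginal errors in which \eqref{eq:new} is the exact order for all such bandwidths. At $b\asymp N^{-1/5}$, for instance, the optimal rate is $N^{-3/5}L^{5/4}$. This lies strictly between the classical $N^{-3/5}L^{3/4}$ and the $N^{-3/5}L^{9/4}$ of \eqref{eq:old}. The extra factor is caused by runs of nearly equal errors close to the median, and it disappears when the bivariate error densities are bounded.

Geometric decay is not needed. If the dependence decays like $k^{-\alpha}$ for some $\alpha>1$, and $b$ is polynomially small with $Nb/N^{1/(1+\alpha)}\to\infty$, then the optimal remainder, after centring at the population kernel median, is
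\[
\Big(\frac{L}{Nb}\Big)^{3/4-1/(4\alpha)}+\frac{N^{1/(1+\alpha)}}{Nb}.
\]
Both rates are cases of one formula, valid for a general decay profile.

As in \cite{Wu05a,ZWL}, we approximate the errors by a finitely dependent process. The difference is that we use a lag so short that many observations are coupled incorrectly, and then count these observations by means of the Vitali covering lemma. This avoids the logarithmic losses in general Bernstein inequalities for geometrically dependent sequences, such as that of \cite{MPR}. For other approaches to empirical processes under functional dependence, see \cite{PR}.

Section~\ref{sec:dep} describes the dependence conditions and Section~\ref{sec:emp} the empirical process bounds. The Bahadur representations and their optimality are in Section~\ref{sec:main}. Section~\ref{sec:dis} concludes and extends the upper bounds to lattices. All proofs are in Section~\ref{sec:proof}.

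\section{Error dependence structure}\label{sec:dep}

Limits are taken as $N\to\infty$, and inequalities between sequences are meant for large $N$. The letters $c,C$ denote positive constants that may change from line to line. We write $u\asymp v$ if $c\le u/v\le C$. Intervals may be of any type, and $|I|\le\infty$ is the length of $I$.

Following \cite{Wu05b,ZWL}, we assume that each $\{e_{i,j}\}_{j\in\Z}$ is an independent copy of
\[
e_j=G(\varepsilon_j,\varepsilon_{j\pm1},\varepsilon_{j\pm2},\ldots),
\]
where the $\varepsilon_j$ are i.i.d. Let $e_0(k)$ be obtained from $e_0$ by replacing all $\varepsilon_r$ with $|r|>k$ by independent copies.

A \emph{decay profile} is a continuous function $\theta:[1,\infty)\to(0,1]$ such that $\theta(1)=1$, $\log\theta$ is convex, and $t^\alpha\theta(t)$ is nonincreasing for some $\alpha>1$.

\begin{condition}\label{con:dep}
The variable $e_0$ has a bounded density $f$. For a decay profile $\theta$ and a constant $C_0$,
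\[
\p\{|e_0-e_0(k)|>C_0\theta(k)\}\le C_0\theta(k),\qquad k=1,2,\ldots.
\]
\end{condition}

Two quantities derived from $\theta$ govern our rates. They are the inverse function $\ell$ and the number $M=M_N$, defined by
\[
\theta\{\ell(\delta)\}=\delta\quad(0<\delta\le1),\qquad N\theta(M)=M.
\]
In the worst case, $\ell(\delta)$ is the length of a run of errors inside an interval of length $\delta$, and $M$ is the length of the longest run in the sample. The function $\delta\ell(\delta)$ is nondecreasing, and
\begin{equation}\label{eq:facts}
\delta\ell(\delta)\le\delta^{1-1/\alpha},\qquad cL\le M\le N^{1/(1+\alpha)}.
\end{equation}
The upper bounds follow from $\theta(t)\le t^{-\alpha}$. For the lower bound, concavity gives $-\log\theta(t)\le Ct$, so that $L=\log M-\log\theta(M)\le CM$.

\begin{example}[Geometric decay]\label{ex:geo}
The assumption in \cite{ZWL} is
\begin{equation}\label{eq:gmc}
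\|e_0-e_0(k)\|_q=\mathrm O(\rho^k)\qquad\text{for some }q>0,\ \rho\in(0,1).
\end{equation}
By Markov's inequality, \eqref{eq:gmc} and a bounded density imply Condition~\ref{con:dep} with a \emph{geometric profile} $\theta(t)=t^{-2}e^{-c(t-1)}$. Here $\ell(\delta)\asymp\log(e/\delta)$ and $M\asymp L$.
\end{example}

\begin{example}[Polynomial decay]\label{ex:pol}
Suppose that $f$ is bounded, $\|e_0-e_0(k)\|_q=\mathrm O(k^{-a})$ and $\alpha=aq/(q+1)>1$. Then Condition~\ref{con:dep} holds with $\theta(t)=t^{-\alpha}$. Here $\ell(\delta)=\delta^{-1/\alpha}$ and $M=N^{1/(1+\alpha)}$.
\end{example}

To measure how much a particular process clusters, put
\[
\gamma(\delta)=\sum_{l\in\Z}\ \sup_{|I|,|I'|\le\delta}\big|\Cov(\one_{e_0\in I},\one_{e_l\in I'})\big|,\qquad 0\le\delta\le\infty.
\]
Subdividing the intervals shows that $\gamma(k\delta)\le k^2\gamma(\delta)$ for integers $k\ge1$. Part (ii) below is the analogue of a standard covariance bound for mixing sequences; compare \cite{Rio}.

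\begin{proposition}\label{pro:cov}
Assume Condition~\ref{con:dep}.
\begin{enumerate}
\item[(i)] For every interval $I$, $\E|\one_{e_0\in I}-\one_{e_0(k)\in I}|\le C\theta(k)$.
\item[(ii)] We have $\gamma(\infty)<\infty$, and $\gamma(\delta)\le C\delta\ell(\delta)$ for $0<\delta\le1$.
\item[(iii)] If $\alpha\ge2$ and the pairs $(e_0,e_l)$, $l\ge1$, have uniformly bounded densities, then $\gamma(\delta)\le C\delta$.
\end{enumerate}
\end{proposition}

The density assumption in (iii) holds, for example, for a causal process whose conditional density given the past is uniformly bounded.

\section{Weighted empirical process}\label{sec:emp}

Let $\varepsilon_{i,j}$ be the innovations of subject $i$. Attach to each site $(i,j)$ its own independent copies $\varepsilon'_{i,j,r}$, $r\in\Z$, and define, as in \cite{ZWL},
\[
e_{i,j}(k)=G(\varepsilon_{i,j},\ldots,\varepsilon_{i,j\pm k},\varepsilon'_{i,j,\pm(k+1)},\ldots),\qquad Y_{i,j}(k)=\mu(x_{i,j})+s(x_{i,j})e_{i,j}(k).
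\]
Say that an event has \emph{radius $r$ at $(i,j)$} if it is determined by the $\varepsilon_{i,j'}$ with $|j'-j|\le r$ and by the copies attached to $(i,j)$. Our first result controls the number of sites at which a rare event of any radius occurs. The set of sites is arbitrary, which matters because the design need not be monotone in $j$.

\begin{theorem}\label{thm:cover}
Let $A$ be a finite set of sites, $k\ge1$ an integer, and $\mathcal R$ a finite set of integers not smaller than $k$. For $(i,j)\in A$ and $r\in\mathcal R$, let $B_{i,j,r}$ have radius $r$ at $(i,j)$ and probability at most $p_r$. Let $U$ be the number of $(i,j)\in A$ such that $B_{i,j,r}$ occurs for some $r$. Then, for all $\lambda\ge0$,
\[
\log\E e^{\lambda U}\le\frac{|A|}{k}\sum_{r\in\mathcal R}p_re^{5\lambda r}.
\]
\end{theorem}

We rescale the design interval to $[0,1]$ and impose the following conditions. They are implied by Conditions 4.1--4.3 of \cite{ZWL}, after rescaling the kernel.

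\begin{condition}\label{con:design}
(i) Uniformly over intervals $I\subset[0,1]$, $\#\{(i,j):x_{i,j}\in I\}=N|I|+\mathrm O(1)$, and all $x_{i,j}$ lie in $[0,1]$. (ii) The kernel $K$ is a symmetric probability density of bounded variation that vanishes outside $[-1,1]$. (iii) $\inf_x s(x)>0$.
\end{condition}

Write $K_b(u)=K(u/b)$ and $\nu=Nb$. The weighted empirical process and its modulus of continuity are
\begin{align*}
F_n(x,y)&=\sum_{i,j}K_b(x_{i,j}-x)\one_{Y_{i,j}\le y},\\
\omega_n(\delta)&=\sup_{x}\sup_{|I|\le\delta}\Big|\sum_{i,j}K_b(x_{i,j}-x)\{\one_{Y_{i,j}\in I}-\p(Y_{i,j}\in I)\}\Big|.
\end{align*}
For $\nu\ge L$, define $t_n\ge1$ and $T_n$ by
\begin{equation}\label{eq:tT}
\nu\theta(t_n)=t_nL,\qquad T_n=t_nL+\frac{ML}{\log(1/b)}.
\end{equation}
We couple at lag $k_n=\lceil t_n\rceil$. Put $\tilde Y_{i,j}=Y_{i,j}(k_n)$, and let $\tilde F_n$ be $F_n$ computed from the $\tilde Y_{i,j}$.

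\begin{theorem}\label{thm:couple}
Assume Conditions~\ref{con:dep} and \ref{con:design}, $b\to0$ and $\nu\ge L$. Then
\[
\sup_{x,y}|F_n(x,y)-\tilde F_n(x,y)|=\Op(T_n).
\]
\end{theorem}

\begin{theorem}\label{thm:osc}
Under the assumptions of Theorem~\ref{thm:couple},
\[
\sup_{0<\delta\le\infty}\frac{\omega_n(\delta)}{\{\nu\gamma(\delta)L\}^{1/2}+T_n}=\Op(1).
\]
\end{theorem}

Under geometric decay, the leading term is at most of order $\{\nu\delta\log(1/\delta)L\}^{1/2}$ for small $\delta$. The corresponding bound in \cite[Theorem 3.3]{ZWL} is $(\nu\delta L^3)^{1/2}$.

\section{Quantile regression and Bahadur representations}\label{sec:main}

Let $S_n(x)=\sum_{i,j}K_b(x_{i,j}-x)$. The least-absolute-deviation estimate of $\mu(x)$ minimizes $\sum_{i,j}|Y_{i,j}-y|K_b(x_{i,j}-x)$ over $y$. We take the smallest minimizer,
\[
\hat\mu(x)=\inf\{y:F_n(x,y)\ge S_n(x)/2\},
\]
although the upper bounds hold for any minimizer. Fix $\cS=[\epsilon,1-\epsilon]$ with $0<\epsilon\le1/10$. Let $F_e$ be the distribution function of $e_0$, and put $\psi_K=\frac12\int u^2K(u)\,du$.

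\begin{condition}\label{con:smooth}
The functions $\mu$ and $s$ have four bounded derivatives on $[0,1]$, and $f$ has three bounded derivatives on $\R$. Also $F_e(0)=1/2$ and $f(0)>0$.
\end{condition}

\subsection{Uniform Bahadur representation for $\hat\mu(x)$}

Write $J_n(x,y)=\E F_n(x,y)$ and $J_n'=\partial J_n/\partial y$. The representation studied in \cite{ZWL} is
\begin{equation}\label{eq:rep}
\hat\mu(x)-\mu(x)=\psi_K\rho_\mu(x)b^2+\frac{s(x)}{f(0)}\frac{Q_n(x)}{\nu}+R_n(x),
\end{equation}
where
\[
Q_n(x)=J_n\{x,\mu(x)\}-F_n\{x,\mu(x)\},\qquad
\rho_\mu=\mu''-\Big\{\frac{\mu'f'(0)}{f(0)}+2s'\Big\}\frac{\mu'}{s}.
\]
Its remainder mixes stochastic error with bias. To separate the two, we also centre at the population version of the estimate, as Guerre and Sabbah \cite{GS} do for independent data. Let $\mu_n(x)$ solve $J_n\{x,\mu_n(x)\}=S_n(x)/2$, and define $R_n^*$ by
\begin{equation}\label{eq:rep*}
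\hat\mu(x)-\mu_n(x)=\frac{Q_n^*(x)}{J_n'\{x,\mu_n(x)\}}+R_n^*(x),\qquad Q_n^*(x)=\frac{S_n(x)}2-F_n\{x,\mu_n(x)\}.
\end{equation}
With $\delta_n=(L/\nu)^{1/2}$ and $\bar\delta_n=\delta_n+b^2$, our rates are
\[
r_n=b^4+\delta_n\{\bar\delta_n\ell(\bar\delta_n)\}^{1/2}+\frac M\nu,\qquad
r_n^*=\delta_n\{\delta_n\ell(\delta_n)\}^{1/2}+\frac M\nu.
\]
We call $b$ \emph{polynomially small} if $b=\mathrm O(N^{-\beta})$ for some $\beta>0$.

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{con:dep}, \ref{con:design} and \ref{con:smooth}, $b\to0$ and $\nu/M\to\infty$. Then:
\begin{enumerate}
\item[(i)] $\sup_{\cS}|\hat\mu-\mu|=\Op(\bar\delta_n+M/\nu)$.
\item[(ii)] $\sup_{\cS}|R_n|=\Op(r_n)$.
\item[(iii)] If $b$ is polynomially small, then $\sup_{\cS}|R_n^*|=\Op(r_n^*)$.
\item[(iv)] In (ii) and (iii), the function $\delta\ell(\delta)$ may be replaced by $\gamma(\delta)$, provided that $t_nL/\nu$ is added to the rate.
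\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rates}
Let the assumptions of Theorem~\ref{thm:main} hold. In the statements about $R_n^*$ and $r_n^*$, let $b$ be polynomially small.
\begin{enumerate}
\item[(i)] For a geometric profile, the bandwidth condition is $Nb/L\to\infty$, the rate $r_n$ has the order \eqref{eq:new}, and $r_n^*\asymp(L/\nu)^{3/4}\{\log(\nu/L)\}^{1/2}$. If also $\gamma(\delta)=\mathrm O(\delta)$, then
\[
\sup_{\cS}|R_n|=\Op\{b^4+b(L/\nu)^{1/2}+(L/\nu)^{3/4}\},\qquad \sup_{\cS}|R_n^*|=\Op\{(L/\nu)^{3/4}\}.
\]
\item[(ii)] For $\theta(t)=t^{-\alpha}$, we have $r_n^*=(L/\nu)^{3/4-1/(4\alpha)}+N^{1/(1+\alpha)}/\nu$. If also $\gamma(\delta)=\mathrm O(\delta)$, then
\[
\sup_{\cS}|R_n^*|=\Op\{(L/\nu)^{3/4}+N^{1/(1+\alpha)}/\nu\}.
\]
\end{enumerate}
\end{corollary}

Thus, with bounded bivariate densities and $b\asymp N^{-1/5}$, the classical rate holds as soon as $\alpha\ge4$. Under \eqref{eq:gmc} alone, $\sup_\cS|R_n|=\mathrm o_{\mathrm p}(\nu^{-1/2})$ if $Nb^9\to0$ and $L^3(\log L)^2=\mathrm o(\nu)$. The bound \eqref{eq:old} needs $L^9=\mathrm o(\nu)$ for this.

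\subsection{Uniform Bahadur representation for $\hat s(x)$}

Assume that $F_e(1)-F_e(-1)=1/2$ and $\kappa_+=f(1)+f(-1)>0$, and put $\kappa=\{f(1)-f(-1)\}/\kappa_+$. Given an estimate $\check\mu$ of $\mu$ and a second bandwidth $h$, let $\hat s(x)$ be a median of the $|Y_{i,j}-\check\mu(x)|$ with weights $K_h(x_{i,j}-x)$. As in \cite{ZWL}, define
\begin{align*}
W_n(x)&=-\sum_{i,j}K_h(x_{i,j}-x)\big[\one_{|Y_{i,j}-\mu(x)|\le s(x)}-\p\{|Y_{i,j}-\mu(x)|\le s(x)\}\big],\\
\rho_s&=s''-\frac{2s'^2}{s}+\kappa\Big(\mu''-\frac{2\mu's'}{s}\Big)-\frac{f'(1)(s'+\mu')^2-f'(-1)(s'-\mu')^2}{\kappa_+s}.
\end{align*}

\begin{theorem}\label{thm:scale}
Assume Conditions~\ref{con:dep}, \ref{con:design} and \ref{con:smooth}, $h\to0$ and $Nh/M\to\infty$. Suppose that $\sup_\cS|\check\mu-\mu|=\Op(\eta_n)$ with $\eta_n\to0$, and let $d_n=\eta_n+h^2+\{L/(Nh)\}^{1/2}$. Then, uniformly over $\cS$,
\[
\hat s-s=\psi_K\rho_sh^2-\kappa(\check\mu-\mu)+\frac{sW_n}{\kappa_+Nh}+\Op\Big[h^4+\eta_n^2+\Big\{\frac{d_n\ell(d_n)L}{Nh}\Big\}^{1/2}+\frac{M}{Nh}\Big].
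\]
\end{theorem}

Taking for $\check\mu$ the jackknife estimate of \cite{ZWL} and expanding it by \eqref{eq:rep} gives a sharper form of their Theorem 4.2.

\subsection{Optimality of the remainders}

We say that $X_n\ge0$ has \emph{exact order} $a_n$ if both $X_n/a_n$ and $a_n/X_n$ are $\Op(1)$. The lower bounds need only a single time series, with $x_j=j/(N+1)$ and $s\equiv1$. Let $\mu$ be a fixed smooth function that vanishes on $[0,0.4]$ and equals $(x-0.6)^4$ on $[0.5,1]$. Let $F_e$ be the centred normal law with $F_e(1)=3/4$.

\begin{theorem}\label{thm:lower}
For every decay profile $\theta$, there is a causal process $\{e_j\}$ with marginal law $F_e$ that satisfies Condition~\ref{con:dep} and has the following properties. Let $K$ be any kernel as in Condition~\ref{con:design}, and let $b\to0$ with $\nu/M\to\infty$.
\begin{enumerate}
\item[(i)] If $b$ is polynomially small, then $\sup_\cS|R_n^*|$ has exact order $r_n^*$. If $b=\mathrm O\{(L/N)^{1/5}\}$, then $\sup_\cS|R_n|$ has exact order $r_n$.
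\item[(ii)] If $\theta$ is geometric, then \eqref{eq:gmc} holds for every $q$, and $\sup_\cS|R_n|$ has exact order $r_n$ with no further restriction on $b$.
\end{enumerate}
If instead the errors are i.i.d.\ with law $F_e$, $b$ is polynomially small and $\nu/L\to\infty$, then $\sup_\cS|R_n^*|$ has exact order $(L/\nu)^{3/4}$.
\end{theorem}

With a smooth kernel, the model in (ii) satisfies all the model assumptions of \cite[Theorem 4.1]{ZWL}. Hence \eqref{eq:new} is the best possible remainder in that theorem.

\section{Conclusion and extension to spatial setting}\label{sec:dis}

The Bahadur remainder of the kernel median has two stochastic sources. Clustering of the errors near the median inflates the variance of local increments by a factor of at most $\ell(\delta)$. A single long run contributes at most $M/\nu$. Both effects occur, and together they give the optimal rate.

The upper bounds extend to sites $j\in\Z^d$, a setting proposed in \cite[Section 6]{ZWL}. Let $e_0(k)$ keep the innovations in the cube $\|r\|_\infty\le k$, replace $\theta(k)$ by $\theta(k^d)$ in Condition~\ref{con:dep}, and take $k_n=\lceil t_n^{1/d}\rceil$. Then Theorems~\ref{thm:couple}, \ref{thm:osc}, \ref{thm:main} and \ref{thm:scale} hold as stated. The changes in the proofs are listed in Section~\ref{sec:lattice}. For geometric decay in the distance one has $\ell(\delta)\asymp\{\log(e/\delta)\}^d$ and $M\asymp L^d$, so that
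\[
r_n^*\asymp(L/\nu)^{3/4}\{\log(\nu/L)\}^{d/2}+L^d/\nu .
\]

We have not identified limiting constants, and we prove no lower bound for $d\ge2$. For decay slower than geometric and $b$ of larger order than $(L/N)^{1/5}$, we do not claim that $r_n$ is optimal in \eqref{eq:rep}. In that range our optimality result concerns \eqref{eq:rep*}, with $b$ polynomially small.

\section{Technical proofs}\label{sec:proof}

\subsection{Proof of Proposition~\ref{pro:cov}}

If the two indicators in (i) differ, then either $|e_0-e_0(k)|>C_0\theta(k)$ or $e_0$ lies within $C_0\theta(k)$ of an endpoint of $I$. This proves (i).

For $|l|\ge2k+1$, the variables $e_{1,0}(k)$ and $e_{1,l}(k)$ are independent. So by (i) the covariance at lag $l$ is at most $C\theta(k)$. It is also at most $C\delta$. Hence $\gamma(\infty)<\infty$. Since $\theta(k)\le\delta\{\ell(\delta)/k\}^\alpha$ for $k>\ell(\delta)$,
\[
\gamma(\delta)\le C\delta+C\sum_{k\ge1}\min\{\delta,\theta(k)\}\le C\delta\ell(\delta).
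\]
Under the assumption of (iii), the covariances at nonzero lags are at most $C\delta^2$. The same computation and \eqref{eq:facts} give $\gamma(\delta)\le C\delta+C\delta^2\ell(\delta^2)\le C\delta$ for $\delta\le1$. \qed

\subsection{Proof of Theorems~\ref{thm:cover}--\ref{thm:osc}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Split $A$ into classes $A_1,\ldots,A_k$ according to the residue of $j$ modulo $k$, and let $U_a$ be the contribution of $A_a$ to $U$. Associate with a triple $(i,j,r)$ the segment $\{i\}\times[j-r,j+r]$.

Consider the triples with $(i,j)\in A_a$ for which $B_{i,j,r}$ occurs. Select one with the largest $r$, discard all triples whose segments meet its segment, and repeat. The selected segments are disjoint. Every site counted in $U_a$ lies within distance $2r$ of the centre of a selected segment of radius $r$. At most $4r/k+1\le5r/k$ sites of $A_a$ lie that close to a given centre. Hence $kU_a$ is at most five times the sum of the selected radii, and
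\[
e^{\lambda kU_a}\le\sum_{\mathcal P}\ \prod_{(i,j,r)\in\mathcal P}e^{5\lambda r}\one_{B_{i,j,r}}.
\]
Here $\mathcal P$ ranges over all families of triples in $A_a\times\mathcal R$ with disjoint segments, including the empty family. The events within one family are independent. Therefore
\[
\E e^{\lambda kU_a}\le\prod_{(i,j)\in A_a}\prod_{r\in\mathcal R}(1+p_re^{5\lambda r})\le\exp\Big(|A_a|\sum_{r}p_re^{5\lambda r}\Big).
\]
H\"older's inequality $\E e^{\lambda U}\le\prod_a(\E e^{\lambda kU_a})^{1/k}$ completes the proof.
\end{proof}

For the other two theorems, write $t=t_n$ and $k=k_n$, so that $t\le k\le2t$. We first remove the weights and discretize $y$.

Order the sites by their design points. Let $\cA$ be the family of sets of at most $3\nu$ consecutive sites in this order, so that $|\cA|\le N^2$. For each $x$, the sites with $|x_{i,j}-x|\le b$ form a member of $\cA$ or the empty set. Since $K$ has bounded variation, summation by parts gives, for any numbers $z_{i,j}$,
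\begin{equation}\label{eq:abel}
\sup_x\Big|\sum_{i,j}K_b(x_{i,j}-x)z_{i,j}\Big|\le C\max_{A\in\cA}\Big|\sum_{A}z_{i,j}\Big|.
\end{equation}
Choose $-\infty=y_0<y_1<\cdots<y_N=\infty$ with $\sum_{i,j}\p(Y_{i,j}\le y_v)=v$, and call the intervals $(y_{v-1},y_v]$ \emph{cells}. Put
\[
\tilde Z_A(I)=\sum_A\{\one_{\tilde Y_{i,j}\in I}-\p(Y_{i,j}\in I)\}.
\]

\begin{lemma}\label{lem:bern}
With probability tending to one, the following holds for all $A\in\cA$. Each cell contains $\tilde Y_{i,j}$ for at most $CtL$ sites of $A$, and for every interval $I$,
\[
|\tilde Z_A(I)|\le C\big[\{\nu\gamma(|I|)L\}^{1/2}+tL\big].
\]
\end{lemma}

\begin{proof}
Cut the index line of each subject into consecutive blocks of length $2k$. Then $\tilde Z_A(I)$ is a sum of centred block sums, each bounded by $2k$. The even-numbered block sums are independent, and so are the odd-numbered ones. Let $V$ be the sum of their variances. By Bernstein's inequality \cite{Ben},
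\[
\p\big[|\tilde Z_A(I)|>C\{(VL)^{1/2}+kL\}\big]\le N^{-5}.
\]
By Proposition~\ref{pro:cov}(i), coupling changes each covariance by at most $C\theta(k)$. Since $\nu k\theta(k)\le\nu t\theta(t)=t^2L$,
\[
V\le C\nu\{\gamma(|I|/\inf s)+k\theta(k)\}\le C\{\nu\gamma(|I|)+t^2L\}.
\]
If $I$ is a cell, we also have $V\le2k\sum_A\p(Y_{i,j}\in I)\le2k$. A union bound proves the claim about cells, and the claim about $I$ when $I$ is a union of consecutive cells. A general interval consists of such a union and parts of at most two further cells. Each of these parts contributes at most $CtL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couple}]
Put $g=-\log\theta$ and $\Lambda=\log(1/b)$. Since $\theta(t)/t=L/\nu>1/N=\theta(M)/M$, we have $t<M$ and
\[
g(M)-g(t)+\log(M/t)=\log(L/b)\ge\Lambda.
\]
Also $g(r)-g(t)\ge\log(r/t)$ for $r\ge t$. Thus $g(2M)-g(t)\ge g(M)-g(t)\ge\Lambda/2$. By concavity, $g(r)-g(t)\ge(r-t)\Lambda/(4M)$ for $t\le r\le2M$. Average these two lower bounds for $g(r)-g(t)$, and put $\lambda=\min\{1/t,\Lambda/(80M)\}$. Since $10\lambda r\le10+(r-t)\Lambda/(8M)$, we obtain
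\begin{equation}\label{eq:concave}
\theta(r)e^{10\lambda r}\le e^{10}\theta(t)(t/r)^{1/2},\qquad t\le r\le2M.
\end{equation}

Let $r_l=2^lk$, and let $l^*\ge0$ be the first index with $r_{l^*}\ge M$. Then $r_{l^*}\le2M$. Let $\Omega$ be the number of sites in the whole sample with $|e_{i,j}-e_{i,j}(r_{l^*})|>C_0\theta(r_{l^*})$. We have $\E\Omega\le C_0N\theta(M)=C_0M$. As $M\le T_n$, it follows that $\Omega=\Op(T_n)$.

Fix $A\in\cA$ and a finite grid point $y$. For $l<l^*$, let $B_{i,j,2r_l}$ be the event that the indicators of $Y_{i,j}(r_l)\le y$ and of $Y_{i,j}(r_{l+1})\le y$ differ. For $l=l^*$, let it be the event
\[
\big|e_{i,j}(r_{l^*})-\{y-\mu(x_{i,j})\}/s(x_{i,j})\big|\le C_0\theta(r_{l^*}).
\]
In each case the event has radius $2r_l$ and probability at most $C\theta(r_l)$. Let $U$ be the corresponding count in Theorem~\ref{thm:cover}. If $\one_{Y_{i,j}\le y}\ne\one_{\tilde Y_{i,j}\le y}$, then the site $(i,j)$ is counted in $U$ or in $\Omega$. By Theorem~\ref{thm:cover}, \eqref{eq:concave} and \eqref{eq:tT},
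\[
\log\E e^{\lambda U}\le\frac{C\nu}{k}\sum_{l\le l^*}\theta(r_l)e^{10\lambda r_l}\le\frac{C\nu\theta(t)}{t}=CL.
\]
Since $L/\lambda\le80T_n$, this gives $\p(U>CT_n)\le N^{-4}$. There are at most $N^3$ pairs $(A,y)$, so
\[
\max_{A\in\cA}\max_{v}\Big|\sum_A(\one_{Y_{i,j}\le y_v}-\one_{\tilde Y_{i,j}\le y_v})\Big|=\Op(T_n).
\]
By monotonicity in $y$ and the bound on cells in Lemma~\ref{lem:bern}, the same is true with a supremum over all $y$. Now apply \eqref{eq:abel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Replacing the $Y_{i,j}$ by the $\tilde Y_{i,j}$ changes the weighted mass of any interval by at most $2\sup|F_n-\tilde F_n|$. Combine Theorem~\ref{thm:couple}, Lemma~\ref{lem:bern} and \eqref{eq:abel}.
\end{proof}

\subsection{Asymptotic expansions}

\begin{lemma}\label{lem:exp}
Under the assumptions of Theorem~\ref{thm:main}, uniformly over $x\in\cS$ and $|y-\mu(x)|\le1$, we have $S_n(x)=\nu+\mathrm O(1)$, $|\partial^2J_n/\partial y^2|\le C\nu$, and
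\begin{align}
J_n'(x,y)&=\nu\{f(0)/s(x)+\mathrm O(b^2+|y-\mu(x)|)\}+\mathrm O(1),\label{eq:Jprime}\\
\mu_n(x)&=\mu(x)+\psi_K\rho_\mu(x)b^2+\mathrm O(b^4+1/\nu).\label{eq:mun}
\end{align}
Moreover,
\begin{equation}\label{eq:Tbound}
\frac{t_nL}{\nu}\le\delta_n\{\delta_n\ell(\delta_n)\}^{1/2},\qquad \frac{ML}{\nu\log(1/b)}\le\frac{CM}{\nu}+\mathrm o(b^4).
\end{equation}
The term $\mathrm o(b^4)$ can be omitted if $b$ is polynomially small.
\end{lemma}

\begin{proof}
Koksma's inequality \cite[Chapter 2, Theorem 5.1]{KN} and Condition~\ref{con:design}(i) show that $|\sum_{i,j}\phi(x_{i,j})-N\int_0^1\phi|$ is at most $C$ times the total variation of $\phi$. Hence $S_n=\nu+\mathrm O(1)$ and
\begin{equation}\label{eq:Jint}
J_n(x,y)=\nu\int K(u)F_e\Big\{\frac{y-\mu(x+bu)}{s(x+bu)}\Big\}du+\mathrm O(1).
\end{equation}
The analogous formulas hold for the first two $y$-derivatives. Taylor's formula and the symmetry of $K$ give \eqref{eq:Jprime}. The function $v\mapsto F_e[\{\mu(x)-\mu(v)\}/s(v)]$ has value $1/2$ and second derivative $-f(0)\rho_\mu(x)/s(x)$ at $v=x$. Therefore
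\[
J_n\{x,\mu(x)\}-S_n(x)/2=-\nu\{f(0)\psi_K\rho_\mu(x)b^2/s(x)+\mathrm O(b^4)\}+\mathrm O(1).
\]
With \eqref{eq:Jprime} and monotonicity, this shows that $\mu_n(x)$ is unique and satisfies \eqref{eq:mun}.

Write $t=t_n$, $\delta=\delta_n$ and $\ell=\ell(\delta)$. The first inequality in \eqref{eq:Tbound} says that $t^2\delta^2\le\delta\ell$. If $t\ge\ell$, then $t^2\delta^2=t\theta(t)\le\ell\theta(\ell)=\delta\ell$. If $t<\ell$, then $t^2\delta^2\le(\delta\ell)^2\le\delta\ell$.

The second inequality is clear, without $\mathrm o(b^4)$, when $\log(1/b)\ge cL$. If $b>N^{-1/10}$, then $ML=\mathrm o(N^{1/2})$ by \eqref{eq:facts}, so $ML/\nu=\mathrm o(N^{-2/5})=\mathrm o(b^4)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}--\ref{thm:scale} and Corollary~\ref{cor:rates}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We suppress $x$; all bounds are uniform over $\cS$. Put $\Delta=\delta_n+T_n/\nu$. By \eqref{eq:facts} and \eqref{eq:Tbound}, $\Delta\to0$. Since $\delta_n^2\le T_n/\nu$, we have $\Delta^2\le CT_n/\nu$. By Theorem~\ref{thm:osc}, we may work on the event that
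\[
\omega_n(\delta)\le D\big[\{\nu\gamma(\delta)L\}^{1/2}+T_n\big]\quad\text{for all }\delta,
\]
where $D$ is a large constant on which the constants below may depend.

Taking $\delta=\infty$ gives $\sup_y|F_n(y)-J_n(y)|\le C\nu\Delta$. By \eqref{eq:Jprime}, for a large constant $C_1$,
\[
F_n(\mu_n-C_1\Delta)<S_n/2<F_n(\mu_n+C_1\Delta).
\]
Every minimizer satisfies $F_n(\hat\mu-)\le S_n/2\le F_n(\hat\mu)$. Hence
\begin{equation}\label{eq:cons}
|\hat\mu-\mu_n|\le C_1\Delta,
\end{equation}
and (i) follows from \eqref{eq:mun} and \eqref{eq:Tbound}.

Both $F_n(\hat\mu)$ and $F_n(\hat\mu-)$ lie within $\omega_n(C_1\Delta)$ of $F_n(\mu_n)+J_n(\hat\mu)-J_n(\mu_n)$. So does $S_n/2$, which lies between them. Thus, whether or not there are ties,
\[
|J_n(\hat\mu)-J_n(\mu_n)-Q_n^*|\le\omega_n(C_1\Delta).
\]
A Taylor expansion of $J_n$ now gives
\begin{equation}\label{eq:R*}
|R_n^*|\le C\big\{\Delta^2+\delta_n\gamma(C_1\Delta)^{1/2}+T_n/\nu\big\}\le C\big\{\delta_n\gamma(\delta_n)^{1/2}+T_n/\nu\big\}.
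\end{equation}
For the last step, use $\gamma(C_1\Delta)\le C\gamma(\delta_n)$ if $T_n/\nu\le\delta_n$, and $\gamma(\infty)<\infty$ otherwise.

Subtracting \eqref{eq:rep*} from \eqref{eq:rep},
\[
R_n=R_n^*+(\mu_n-\mu-\psi_K\rho_\mu b^2)+\frac{Q_n^*-Q_n}{J_n'(\mu_n)}+Q_n\Big\{\frac1{J_n'(\mu_n)}-\frac{s}{f(0)\nu}\Big\}.
\]
Here $|Q_n^*-Q_n|\le\omega_n(C\bar\delta_n)$ and $|Q_n|\le C\nu\Delta$. By \eqref{eq:Jprime}, the factor in braces is $\mathrm O\{(b^2+1/\nu)/\nu\}$. Therefore
\begin{equation}\label{eq:R}
R_n=(\mu_n-\mu-\psi_K\rho_\mu b^2)+\Op\big\{\delta_n\gamma(\bar\delta_n)^{1/2}+T_n/\nu+b^2\Delta\big\}.
\end{equation}
As $b^2\Delta\le b^4+\Delta^2$, part (iv) follows from \eqref{eq:R*}, \eqref{eq:R}, \eqref{eq:mun} and the second bound in \eqref{eq:Tbound}. Parts (ii) and (iii) then follow from Proposition~\ref{pro:cov}(ii) and the first bound in \eqref{eq:Tbound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
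Insert the values from Examples~\ref{ex:geo} and \ref{ex:pol}. It remains to check the extra term in Theorem~\ref{thm:main}(iv). For a geometric profile, $\theta(t_n)\ge\delta_n^2$ gives $t_n\le C\log(1/\delta_n)$, so that $t_nL/\nu=\mathrm o(\delta_n^{3/2})$. For $\theta(t)=t^{-\alpha}$ and polynomially small $b$, we have $t_nL=ML(b/L)^{1/(1+\alpha)}=\mathrm o(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Let $\nu$, $S_n$, $\omega_n$, $\delta_n$, $T_n$ and $\Delta$ now refer to the bandwidth $h$. Put
\[
P_n(u,v)=\sum_{i,j}K_h(x_{i,j}-x)\one_{|Y_{i,j}-\mu(x)-u|\le s(x)+v}.
\]
Apply \eqref{eq:Jint} at $y=\mu(x)+u\pm\{s(x)+v\}$; its proof is valid for all bounded $y$. Taylor's formula and the symmetry of $K$ give
\[
\E P_n(u,v)-S_n/2=\frac{\nu\kappa_+}{s}\big\{v+\kappa u-\psi_K\rho_sh^2+\mathrm O(h^4+u^2+v^2)\big\}+\mathrm O(1).
\]
Let $\hat u=\check\mu-\mu$ and $\hat v=\hat s-s$. Then $P_n(\hat u,\hat v-)\le S_n/2\le P_n(\hat u,\hat v)$. Since $|P_n-\E P_n|\le\omega_n(\infty)=\Op(\nu\Delta)$, monotonicity in $v$ gives $|\hat u|+|\hat v|=\Op(d_n+T_n/\nu)$.

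Moving from $(0,0)$ to $(u,v)$ shifts each endpoint of the interval by at most $|u|+|v|$. So $(P_n-\E P_n)(u,v)$ differs from $-W_n$ by at most $2\omega_n(|u|+|v|)$, and the same holds for its left limit in $v$. As in \eqref{eq:R*}, at $(\hat u,\hat v)$ this error is $\nu\,\Op\{\delta_n\gamma(d_n)^{1/2}+T_n/\nu\}$. Solve for $\hat v$, and apply Proposition~\ref{pro:cov}(ii) and \eqref{eq:Tbound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The upper bounds are contained in Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}. For the lower bounds, we find random signs that move the linear term while leaving $\hat\mu$ fixed or almost fixed. We use a standard estimate for Rademacher sums; compare \cite{MS}.

\begin{lemma}\label{lem:rad}
Let $\sigma_1,\ldots,\sigma_{n_0}$ be independent fair signs, and let $w_1,\ldots,w_{n_0}\ge w>0$. For every real $z$ and every integer $1\le k\le n_0$,
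\[
\p\Big\{\Big|z+\sum_i\sigma_iw_i\Big|\ge w(n_0k)^{1/2}/3\Big\}\ge11^{-k}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $z\ge0$. Split the terms into $k$ groups, each of size at least $n_0/(2k)$. A group sum $X$ is symmetric and satisfies $\E X^4\le3(\E X^2)^2$. By the Paley--Zygmund inequality, $\p(X\ge\|X\|_2/2)\ge3/32>1/11$. If this event occurs in every group, the total is at least $w(n_0k/8)^{1/2}$.
\end{proof}

\paragraph{The process.}
The construction is a variant of Matheron's dead leaves model; see \cite{BGR}. Put $H_0=p_0=1$ and, for $m\ge1$,
\[
H_m=\lceil\ell(2^{-m})\rceil,\qquad p_m=2^{-m}/(8H_m).
\]
Independently for all $j\in\Z$ and $m\ge0$, a \emph{stick} of level $m$ starts at $j$ with probability $p_m$. It covers the sites $j,\ldots,j+H_m-1$. It carries an independent fair sign $\sigma$ and an independent uniform variable $\zeta\in(0,1)$. The innovation $\varepsilon_j$ lists the sticks that start at $j$. Almost surely, each site is covered by finitely many sticks. The site \emph{reads} the one of highest level, with ties resolved in favour of the latest start.

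Let $\pi_m$ be the probability that a given site reads a level of at least $m$. Then $\pi_0=1$ and $2^{-m}/8\le\pi_m\le2^{-m}/4$ for $m\ge1$. Let $\Psi(v)=F_e^{-1}\{(1+v)/2\}$. Give a stick of level $m$ the value
\[
\sigma\Psi\{\pi_{m+1}+\zeta(\pi_m-\pi_{m+1})\},
\]
and let $e_j$ be the value of the stick read at $j$. Then $\Psi^{-1}(e_j)$ is uniform on $(-1,1)$, so $e_j$ has law $F_e$. The absolute value of a stick of level $m$ lies in the band $(a_{m+1},a_m)$, where $a_m=\Psi(\pi_m)\asymp2^{-m}$ for $m\ge1$ and $a_0=\infty$.

We have $e_0=e_0(k)$ unless, in one of the two configurations, the origin is covered by a stick with $H_m>k$. Such levels satisfy $2^{-m}<\theta(k)$. Hence $\p\{e_0\ne e_0(k)\}\le\theta(k)$, and Condition~\ref{con:dep} holds. For geometric $\theta$, the Cauchy--Schwarz inequality gives \eqref{eq:gmc} for every $q$.

Call a stick \emph{visible} if all the sites that it covers read it. Given that a stick of level $m\ge1$ starts at $j$, the probability that it is not visible is at most
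\begin{equation}\label{eq:visible}
\sum_{m'\ge m}p_{m'}(H_{m'}+H_m)\le2^{-m}.
\end{equation}

\paragraph{Windows.}
By Condition~\ref{con:design}(ii), $K\ge c$ on some interval $[-u_2,-u_1]$ with $0<u_1<u_2\le1$. The \emph{window} at $z$ is the set of sites with $|x_j-z|\le b$. Its \emph{core} consists of the sites with $(x_j-z)/b\in[-u_2,-u_1]$, whose number is of order $\nu$. A visible stick of level $m$ inside the core has total kernel weight at least $cH_m$.

In Steps 1 and 2, let $b=\mathrm O(N^{-\beta})$. Take points $z_1,\ldots,z_P\in[0.1,0.3]$, spaced $3b$ apart, with $P\asymp1/b$. Their windows are disjoint, and $\mu$ vanishes on them. At such a point $z$,
\begin{equation}\label{eq:flat}
Q_n=Q_n^*=\frac12\sum_jK_b(x_j-z)\sgn(e_j),
\end{equation}
and each of $R_n(z)$ and $R_n^*(z)$ has the form $\hat\mu(z)-\tau Q_n(z)/\nu$ with a nonrandom $\tau\asymp1$. Let $R$ denote either remainder. Put $k=\lfloor\beta L/10\rfloor$, so that $11^{-2k}\ge N^{-\beta/2}$.

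\paragraph{Step 1: the term $\delta_n\{\delta_n\ell(\delta_n)\}^{1/2}$.}
Fix a small $\eta\in(0,1)$ and choose $m$ with $\eta\delta_n/2<2^{-m}\le\eta\delta_n$. Put $\chi=\nu2^{-m}/H_m$. By \eqref{eq:facts}, $2^{-m}H_m\to0$. Hence $H_m=\mathrm o(\nu)$ and $\chi/L\to\infty$.

Call the window at $z$ \emph{good} if the following hold, with constants that do not depend on $\eta$:
\begin{enumerate}
\item[(a)] its core contains at least $c\nu$ visible sticks of level $0$;
\item[(b)] its core contains at least $c\chi$ visible sticks of level $m$;
\item[(c)] $W:=\sum_jK_b(x_j-z)\one_{|e_j|\le a_m}\le C\nu2^{-m}$.
\end{enumerate}
Each property has probability tending to one, uniformly over the windows. For (a), count the sites with $|e_j|>a_1$ and use Chebyshev's inequality with $\gamma(\infty)<\infty$. For (b), the number of sticks of level $m$ inside the core is binomial with mean of order $\chi$. By \eqref{eq:visible}, the expected number of invisible ones is $\mathrm o(\chi)$. For (c), $\E W\le C\nu2^{-m}$, and the variance of $W$ is at most $C\nu\gamma(2a_m)\le C(\nu2^{-m})^2/\chi$. By Markov's inequality, at least half of the windows are good with probability tending to one.

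Condition on everything except the signs of the visible sticks of levels $0$ and $m$ inside the cores. Goodness is then determined, and different windows are independent. In a good window, let
\[
X=\sum_jK_b(x_j-z)\sgn(e_j)\one_{|e_j|>a_m}.
\]
Apply Lemma~\ref{lem:rad} to the signs of level $0$. With probability at least $11^{-k}$, we have $|X|\ge c(\nu k)^{1/2}$, which exceeds $W\le C\eta(\nu L)^{1/2}$ if $\eta$ is small. Since
\[
F_n(z,a_m)=(S_n+W-X)/2,\qquad F_n(z,-a_m-)=(S_n-W-X)/2,
\]
the inequality $|X|>W$ forces $|\hat\mu(z)|>a_m$. The signs of level $m$ do not affect $F_n(z,y)$ for $|y|>a_m$, so on this event they do not affect $\hat\mu(z)$. They do affect \eqref{eq:flat}. By Lemma~\ref{lem:rad} again, with conditional probability at least $11^{-k}$,
\[
|R(z)|\ge cH_m(\chi k)^{1/2}/\nu=c(2^{-m}H_mk/\nu)^{1/2}\ge c\,\delta_n\{\delta_n\ell(\delta_n)\}^{1/2}.
\]
The last constant depends on $\eta$ and $\beta$. The probability that this fails in every good window is at most $(1-N^{-\beta/2})^{P/2}+\mathrm o(1)$, which tends to zero.

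If we set every $H_m$ equal to $1$, the errors are i.i.d. The same argument then gives the lower bound $c\delta_n^{3/2}$, which proves the last assertion of the theorem.

\paragraph{Step 2: the term $M/\nu$.}
Fix a large $D$ and choose $m$ with $DM/N<2^{-m}\le2DM/N$. Recall that $\theta(M)=M/N$, and note that $\theta\{M/(2D)\}\ge2D\theta(M)$. Hence
\[
\frac M{2D}\le H_m\le2M=\mathrm o(\nu),\qquad \frac{D}{16N}\le p_m\le\frac{D^2}{2N}.
\]
Independently of the others, each core contains a stick of level $m$ with probability at least $cDb$. By Chebyshev's inequality, at least $cD$ cores contain one, except on an event of probability at most $C/D$. By \eqref{eq:visible}, the expected number of invisible sticks of level $m$ starting in $[1,N]$ is at most $D^22^{-m}\to0$.

Pick one visible stick of level $m$ in each such core, and condition on everything but the signs of the chosen sticks. Reversing one sign moves each observation by at most $2a_m$. It therefore moves the median $\hat\mu(z)$ by at most $2a_m\le CDM/N=\mathrm o(M/\nu)$. On the other hand, it moves $Q_n(z)$ by at least $cH_m$. So $|R(z)|\ge cM/(D\nu)$ for at least one of the two signs. The windows are conditionally independent, and thus
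\[
\liminf\p\Big\{\sup_\cS|R|\ge\frac{cM}{D\nu}\Big\}\ge1-\frac CD-2^{-cD}.
\]

Steps 1 and 2 show that $r_n^*/\sup_\cS|R|=\Op(1)$. The condition $b=\mathrm O\{(L/N)^{1/5}\}$ is equivalent to $b^2=\mathrm O(\delta_n)$, and under it $r_n\asymp r_n^*$. This proves (i).

\paragraph{Step 3: larger bandwidths.}
Let $\theta$ be geometric, and put $r_n'=r_n-b^4$. By (i) and by passing to subsequences, it suffices to treat two cases.

\emph{Case 1: $r_n'=\mathrm o(b^4)$.} Since $r_n'\ge b\delta_n$ and $r_n'\ge r_n^*$, the bounds \eqref{eq:Tbound} show that the $\Op$ term in \eqref{eq:R} is $\mathrm o_{\mathrm p}(b^4)$. At $x=0.6$ we have $\mu=\rho_\mu=0$. There \eqref{eq:Jint} and \eqref{eq:Jprime} give $\mu_n(0.6)\sim b^4\int u^4K(u)\,du$. Hence $|R_n(0.6)|\ge cb^4$ with probability tending to one.

\emph{Case 2: $b^4=\mathrm O(r_n')$ and $b^2/\delta_n\to\infty$.} Now $r_n\le Cr_n'\le CbL/\nu^{1/2}$, and consequently $N^{-1/5}\le b\le N^{-1/8}$. Take $\beta=1/8$, and place $z_1,\ldots,z_P$ in $[0.7,0.9]$, where $\mu'\ge c$ and $\rho_\mu=\mu''\ge c$. We have $\Delta=\mathrm o(b^2)$. By \eqref{eq:mun} and \eqref{eq:cons}, there is $\xi=cb^2$ such that, with probability tending to one,
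\begin{equation}\label{eq:above}
\hat\mu(z_p)>\mu(z_p)+3\xi\qquad\text{for all }p.
\end{equation}

Fix $z=z_p$. On the core, the thresholds $v_j=\mu(z)-\mu(x_j)$ are positive and of order $b$. They move monotonically, in steps of order $1/N$, through an interval with length of order $b$. This interval meets a bounded number of bands. So there are a level $m$, with $2^{-m}\asymp b$ and $H_m\asymp L$, and a stretch of $c\nu$ consecutive sites of the core on which
\[
(v_j-3\xi,v_j+3\xi)\subset(a_{m+1},a_m).
\]
For $j$ in the stretch, choose intervals $I_j^+\subset(v_j+\xi,v_j+2\xi)$ and $I_j^-\subset(v_j-2\xi,v_j-\xi)$ with the same $F_e$-probability, of order $b^2$. Call a stick \emph{selected} if it has level $m$, lies inside the stretch, is visible, and has its value in $I_j^+\cup I_j^-$, where $j$ is its starting site. The value falls in each of the two intervals with the same probability, which is at least $cb$. As in (b) of Step 1, with probability tending to one, at least half of the windows contain at least $c\nu b^2/L$ selected sticks. This number exceeds $k$, since $\nu b^2\ge N^{2/5}$.

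Condition on everything except the side, $+$ or $-$, of each selected stick. In particular, condition on the quantile of its value within whichever of $I_j^\pm$ contains it. The sides are then independent fair signs. Along a stick, $\mu$ varies by $\mathrm O(L/N)=\mathrm o(\xi)$. So all the responses on a selected stick lie in $(\mu(z),\mu(z)+3\xi)$ or all lie in $(\mu(z)-3\xi,\mu(z))$, according to its side.

It follows that the sides do not affect $F_n(z,y)$ for $y\ge\mu(z)+3\xi$. Hence they affect neither the event \eqref{eq:above} nor, on that event, the value $\hat\mu(z)$. But $Q_n(z)$ is a constant plus a sum of the sides with weights at least $cL$. By Lemma~\ref{lem:rad}, in each of the windows just described, with conditional probability at least $11^{-k}$,
\[
|R_n(z)|\ge\frac{cL}{\nu}\Big(\frac{\nu b^2}{L}\,k\Big)^{1/2}\ge\frac{cbL}{\nu^{1/2}}\ge cr_n.
\]
The windows are conditionally independent, and we conclude as in Step 1. This proves (ii). \qed

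\subsection{Changes for lattice data}\label{sec:lattice}

The index $j$ enters the proofs of the upper bounds in four places.
\begin{enumerate}
\item In Proposition~\ref{pro:cov}, there are $\mathrm O(k^{d-1})$ lags with $\|l\|_\infty\in\{2k+1,2k+2\}$. The sum becomes $\sum_kk^{d-1}\min\{\delta,\theta(k^d)\}$, which is again at most $C\delta\ell(\delta)$.
\item In Theorem~\ref{thm:cover}, segments become cubes and there are $k^d$ residue classes. At most $(5r/k)^d$ sites of one class lie within distance $2r$ of a centre. The bound becomes $|A|k^{-d}\sum_rp_r\exp\{\lambda(5r)^d\}$.
\item In Lemma~\ref{lem:bern}, the blocks are cubes of side $2k$, in $2^d$ parity classes. Each has at most $Ct$ sites, and $\nu k^d\theta(k^d)\le t^2L$.
\item In Theorem~\ref{thm:couple}, stop at the first $l$ with $r_l^d\ge M$. Put $\lambda=\min\{1/t,c_d\Lambda/M\}$ with $c_d$ small. The proof of \eqref{eq:concave} gives $\theta(r)\exp(10^d\lambda r)\le C\theta(t)(t/r)^{1/2}$ for $t\le r\le2^dM$. Apply this with $r=r_l^d$.
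\end{enumerate}
The rest of the argument uses only the ordering of the design points and is unchanged.

\end{document}
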